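\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{pf}{\noindent\textbf{Proof.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\epsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}

\title{A short proof of the existence of invariant tori in three dimensional maps with degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Vaidya and Mezi\'c on invariant two-dimensional tori of action-angle-angle maps with one degenerate angle and the intersection property. One explicit change of coordinates disposes of the degeneracy. The rest is a single quadratic iteration, controlled by one parameter. We obtain tori for all frequencies outside a set of arbitrarily small measure. Two regularity clauses of the original statement are false in their strongest reading. We show this by examples, and we prove both clauses in the form in which they hold.
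\end{abstract}

\section{Introduction}

The theorem of Kolmogorov, Arnold and Moser \cite{kol,arn1,moser} says that most quasi-periodic motions of an integrable Hamiltonian system survive a small perturbation. Arnold \cite{arn2} also treated degenerate systems, in which some frequencies vanish together with the perturbation. In Moser's version for maps of the annulus \cite{moser,SM}, it is enough that every curve around the annulus meets its image.

This intersection property also makes sense in odd dimensions. Invariant tori for maps with fewer actions than angles were constructed by Cheng and Sun \cite{CS}, Xia \cite{xia}, and Cong, Li and Huang \cite{CLH}. Maps with slow angles are studied in \cite{ZHL,ZL}, and \cite{LTL} reviews the recent literature. Vaidya and Mezi\'c \cite{VM} considered one action, one fast angle and one slow angle, with a perturbation \emph{as large as} the slow frequency. Such maps describe time-periodic perturbations of incompressible flows with strong swirl, and their invariant tori are barriers to transport \cite{MW,mezic}.

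The argument in \cite{VM}, the only one we know for this theorem, has three stages: averaging, a finite KAM iteration, and a different, infinite KAM iteration. The last stage carries an external frequency parameter, and the perturbation is extended in this parameter by Whitney's theorem at every step. For the proofs of both iterative lemmas the reader is referred to the analogous arguments in \cite{SM}.

The present proof rests on two observations.
\begin{enumerate}
\item The \emph{linear} equation $\psi\circ M-\psi=\eps\varphi$ for the perturbed map $M$ can be solved explicitly, up to the mean of $\varphi$ and an error of order $\eps^2$. Four uses of this fact give a new action and two new angles. They replace the first two stages of \cite{VM}.
\item In these coordinates the errors are naturally measured in units of $\eps$ for the angles and $\eps^2$ for the action. In these units $\eps$ cancels from the iterative step, and every loss is a power of the logarithm of the error.
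\end{enumerate}
No external parameter and no extension theorem is needed, and no KAM theorem is quoted.

The new angles are not close to the old ones: they differ by a shear of size one. The examples in Section \ref{appl} show that this cannot be avoided, although all the transformations in \cite{VM} tend to the identity with $\eps$. The second stage of \cite{VM} treats the slow angle as a parameter, and so it would need the intersection property for each value of that angle. The hypotheses do not provide this.

Several ingredients are classical. The iteration with truncated Fourier series, on complex neighborhoods of a shrinking set of actions, is Arnold's \cite{arn1}. Nonresonance conditions with two scales appear in \cite{arn2,VM}. The use of the intersection property to bound the drift of the action is Moser's, and the use of convexity to measure the resonances follows \cite{CS,VM}. Smooth cutoffs of the successive corrections are a standard device; compare \cite{CG}. Passing to an adiabatic invariant before a twist argument is also familiar, for instance from \cite{ortega}.

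Section \ref{form} states the theorem and Section \ref{proof} proves it. Section \ref{appl}, which the proof does not use, contains the examples. Conclusions follow in Section \ref{conc}.

\section{Formulation of the theorem}\label{form}

As in \cite{VM}, let $M$ be the mapping
\begin{equation}\label{map}
x_1=x+z+\eps X(x,y,z),\qquad
y_1=y+\eps g_0(z)+\eps Y(x,y,z),\qquad
z_1=z+\eps Z(x,y,z),
\end{equation}
with $x,y$ taken mod $2\pi$ and $z\in[a,b]$. The functions $X,Y,Z,g_0$ are real analytic in
\[
D:\quad |\im x|<r,\quad |\im y|<r,\quad z\in\mathcal G,
\]
where $0<r\le1$ and $\mathcal G$ is a complex neighborhood of $[a,b]$. Here and below, \emph{real analytic} means holomorphic, real for real arguments, and $2\pi$-periodic in the angles. We write $[\varphi]$ for the mean of $\varphi$ over $x$, and $\av\varphi$ for its mean over both angles.

\begin{assumption}\label{A1}
$[Y]=[Z]=0$.
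\end{assumption}
\begin{assumption}\label{A2}
Every torus of the form $z=\gamma(x,y)$ meets its image under $M$.
\end{assumption}
\begin{assumption}\label{A3}
$g_0''\ge c_1>0$ on $[a,b]$.
\end{assumption}

\begin{theorem}\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold and let $0<\kappa<b-a$. There are $\eps_0>0$ and $\rho\in(0,r/2]$ with the following property. For every $\eps\in(0,\eps_0)$ there is a Cantor set $S_\eps\subset[a,b]$ of measure greater than $b-a-\kappa$ such that, for each $\omega\in S_\eps$, the mapping $M$ has an invariant torus
\begin{equation}\label{torus}
x=\xi+u(\xi,\zeta,\omega),\qquad y=\zeta+v(\xi,\zeta,\omega),\qquad z=w(\xi,\zeta,\omega),
\end{equation}
on which it acts by
\begin{equation}\label{rotation}
\xi_1=\xi+\omega,\qquad \zeta_1=\zeta+\eps g_0(\omega)+g^*(\omega,\eps).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] The functions $u,v,w$ are real analytic in $|\im\xi|<r/2$, $|\im\zeta|<\rho$. One can take $\rho=r/2$ if $\sup_D(|X|+|Y|+|Z|)$ is below a constant depending only on $D$, $g_0$ and $\kappa$.
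\item[(ii)] On $S_\eps$, the function $g^*(\cdot,\eps)$ is the sum of a series whose terms are analytic in complex neighborhoods of $S_\eps$. It extends to a $C^\infty$ function on $[a,b]$ with $\|g^*(\cdot,\eps)\|_{C^m}\le C_m\eps^{5/4}$ for every $m$. In particular it extends continuously to $\eps=0$, with $g^*(\omega,0)=0$.
\end{itemize}
\end{theorem}

The statement in \cite{VM} asks only for positive measure. Its wording differs from ours in two other places.

First, it gives the width $r/2$ in both angles. There $r$ is introduced as some width to which the perturbations extend. Since $\rho$ does not depend on $\eps$, we may replace $r$ by $2\rho$, and then (i) gives the printed statement. If instead $r$ is prescribed in advance, the printed statement is false (Proposition \ref{ex1}).

Second, it calls $g^*$ analytic. What is constructed in \cite{VM} is a series of analytic functions on shrinking domains, as in (ii). Analyticity of the sum in a neighborhood of the Cantor set is false (Proposition \ref{ex2}).

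\section{Proof of the theorem}\label{proof}

We make one explicit coordinate transformation, and then an infinite sequence of transformations close to the identity. Throughout, $\eps$ is sufficiently small, and $C,c$ denote positive constants independent of $\eps$ and of the step of the iteration. For $A\subset\mathbb R$ we write $A+h=\{z\in\mathbb C:\operatorname{dist}(z,A)<h\}$. We use two elementary facts.

\begin{itemize}
\item[(F1)] Let $H-\id$ be real analytic and bounded by $\eta$ on a domain, and let $\cD'$ be a subdomain at distance $\delta\ge100\eta$ from its boundary. Then $H$ is injective on $\cD'$, and it has a right inverse $\Psi$ on $\cD'$ with $\Psi-\id$ real analytic, $|\Psi-\id|\le\eta$ and $|D\Psi-\Id|\le C\eta/\delta$. This follows from Cauchy's estimate and the contraction principle.
\item[(F2)] If a real function satisfies $|\varphi''|\ge m>0$ on an interval, then $\{|\varphi|<t\}$ has measure at most $4\sqrt{t/m}$. Indeed, $\varphi$ has at most two intervals of monotonicity, and on a subinterval of length $\ell$ of either one it varies by at least $m\ell^2/2$.
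\end{itemize}

\subsection{First coordinate transformation}\label{first}

Put $\lambda_0=\frac13\log\frac1\eps$ and
\[
A_0=\bigl\{z\in[a+\nu,b-\nu]:\ |g_0(z)|\ge\nu,\ \ |e^{ikz}-1|\ge\nu k^{-2}\ \text{ for }0<|k|\le\lambda_0^3\bigr\}.
\]
The condition with index $k$ excludes measure at most $C\nu k^{-2}$. By (F2), the condition on $g_0$ excludes at most $C\sqrt\nu$. We fix $\nu>0$, independent of $\eps$, so that $[a,b]\setminus A_0$ has measure less than $\kappa/2$. On the domains
\[
D_t:\quad|\im x|<t,\quad|\im y|<t,\quad z\in A_0+t\lambda_0^{-10}\qquad(0<t<r)
\]
the same inequalities hold with $\nu/2$ in place of $\nu$.

Let $\cB$ be the class of $\eps$-dependent functions with the following property: for each $t<r$ and all small $\eps$ the function is real analytic on $D_t$, and each of its partial derivatives, of any order $\ge0$, is bounded there uniformly in $\eps$. This is an algebra. It is closed under differentiation and averaging, and it contains $X,Y,Z,g_0$ and $1/g_0$. In this subsection $O(\eps^j)$ means $\eps^j$ times an element of $\cB$. Define
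\[
L\psi=\eps^{-1}(\psi\circ M-\psi).
\]
For $t<t'<r$ and $(x,y,z)\in D_t$, the segment from $(x+z,y,z)$ to $M(x,y,z)$ lies in $D_{t'}$. Hence Taylor's formula gives, for $\psi_0(y,z)$ and $\psi_1(x,y,z)$ in $\cB$,
\begin{equation}\label{taylor}
L\psi_0=(g_0+Y)\,\partial_y\psi_0+Z\,\partial_z\psi_0+O(\eps),\qquad
L(\eps\psi_1)=\psi_1(x+z,y,z)-\psi_1+O(\eps).
\end{equation}

\begin{lemma}\label{linear}
For every $\varphi\in\cB$ there is a function $P\varphi=\psi_0(y,z)+\eps\psi_1(x,y,z)$, with $\psi_0,\psi_1\in\cB$ and $\av{P\varphi}=0$, such that
\[
LP\varphi=\varphi-\av\varphi+O(\eps).
\]
If $[\varphi]=0$, then $\psi_0=0$.
\end{lemma}

\begin{pf}
Let $\psi_0$ be the solution with zero mean of $g_0\,\partial_y\psi_0=[\varphi]-\av\varphi$. Expand
\[
\tilde\varphi:=\varphi-Y\partial_y\psi_0-Z\partial_z\psi_0=\sum_k\tilde\varphi_k(y,z)e^{ikx},
\qquad\text{and put}\qquad
\psi_1=\sum_{0<|k|\le\lambda_0^3}\frac{\tilde\varphi_k(y,z)\,e^{ikx}}{e^{ikz}-1}.
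\]
On each $D_t$, the terms $\tilde\varphi_ke^{ikx}$ and their derivatives decay exponentially in $|k|$. The derivatives of $(e^{ikz}-1)^{-1}$ grow at most polynomially in $|k|$. Both bounds are uniform in $\eps$. So $\psi_1\in\cB$, and the terms of $\tilde\varphi$ with $|k|>\lambda_0^3$ sum to $O(\eps)$. By Assumption \ref{A1}, $[\tilde\varphi]=[\varphi]$. Now (\ref{taylor}) gives $L(\eps\psi_1)=\tilde\varphi-[\varphi]+O(\eps)$ and $L\psi_0=[\varphi]-\av\varphi+\varphi-\tilde\varphi+O(\eps)$. Add the two.
\end{pf}

\begin{lemma}\label{coords}
There are $\sigma(y,z),d(z)\in\cB$ and a map $H=(\xi,\zeta,I)=(x-\sigma(y,z),\,y,\,z)+O(\eps)$ such that
\begin{equation}\label{new}
\xi\circ M=\xi+I+O(\eps^2),\qquad
\zeta\circ M=\zeta+\eps g_0(I)+O(\eps^2),\qquad
I\circ M=I+\eps^2d(I)+O(\eps^3).
\end{equation}
\end{lemma}

\begin{pf}
By Assumption \ref{A1} and Lemma \ref{linear}, $PY$ and $PZ$ are $O(\eps)$. Since $Lz=Z$, we have $L(z+\eps\av X-PZ)=\eps R$ with $R\in\cB$. Put $p=\av X-\eps^{-1}PZ-PR\in\cB$ and
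\[
I=z+\eps p,\qquad\zeta=y-PY,\qquad\xi=x-P(X-p).
\]
Then $H$ has the stated form, with $\sigma=[P(X-p)]$. Since $\av{X-p}=0$, Lemma \ref{linear} gives
\begin{align*}
I\circ M-I&=\eps^2(R-LPR)=\eps^2\av R(z)+O(\eps^3),\\
\zeta\circ M-\zeta&=\eps(g_0+Y-LPY)=\eps g_0(z)+O(\eps^2),\\
\xi\circ M-\xi&=z+\eps X-\eps(X-p)+O(\eps^2)=I+O(\eps^2).
\end{align*}
Take $d=\av R$ and use $z=I+O(\eps)$.
\end{pf}

We now fix the domain of the new coordinates, which we rename $(\theta,z)$, with $\theta=(\theta_1,\theta_2)$. Let $C_\sigma\ge1/4$ be a bound, independent of $\eps$, for $|\partial_y\sigma|+|\partial_z\sigma|$ on $D_{3r/4}$. Put
\[
\rho=\frac r{8C_\sigma},\qquad s_0=\frac r{16(1+C_\sigma)},\qquad
T_s=\{|\im\theta_1|<r/2+s,\ \ |\im\theta_2|<\rho+s\}.
\]
The bounds in Lemma \ref{linear} are linear in $\varphi$. So if $m_0=\sup_D(|X|+|Y|+|Z|)\le1$, then $R$, $p$, $\sigma$ and their derivatives are bounded by $m_0$ times constants depending only on $D,g_0,\nu$. For small $m_0$ we may therefore take $C_\sigma=1/4$, that is, $\rho=r/2$.

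Consider the shear
\[
\Sigma(\theta,z)=(\theta_1+\sigma(\theta_2,z),\,\theta_2,\,z).
\]
Since $\sigma$ is real for real arguments, $|\im\sigma|\le C_\sigma(\rho+s_0)$ on $\cD_*=T_{s_0}\times(A_0+\lambda_0^{-11})$. Hence $\Sigma(\cD_*)\subset D_{3r/4}$. Also $\Sigma\circ H=\id+O(\eps)$. By (F1), $H$ is injective on each $D_t$, and
\[
\Phi_0=(\Sigma\circ H)^{-1}\circ\Sigma:\ \cD_*\to D_{4r/5}
\]
is a right inverse of $H$. The map $\Sigma^{-1}\circ\Phi_0$ is within $C\eps$ of the identity in $C^1$.

By a \emph{chart} on $\cD=T_s\times(A+h)$ we mean a map $\Phi=\Sigma\circ\Theta:\cD\to D_{4r/5}$ such that $\Theta-\id$ is real analytic and
\[
|\Theta-\id|+|D\Theta-\Id|\le\eps^{1/4}.
\]
A map $M'$, with $M'-\id$ real analytic on $\cD$, \emph{represents} $M$ in this chart if $M\circ\Phi=\Phi\circ M'$ at all points of $\cD$ that $M'$ sends into $\cD$. Thus $\Phi_0$ is a chart. Since $H$ is injective, $M_0=H\circ M\circ\Phi_0$ represents $M$ in it. The form of $M_0$ is given by (\ref{new}).

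\subsection{The drift of the action}

The next lemma is the only place where the intersection property is used.

\begin{lemma}\label{drift}
Let $M'$ represent $M$ in a chart on $T_s\times(A+h)$. Suppose that its action component is $z+\eps^2\bigl(d(z)+G(\theta,z)\bigr)$, with $d$ real analytic, $|d|\le m$, $|G|\le\eta\le m$ and $4\eps^2m\le h$. Then $|d|\le\sqrt{m\eta}$ on $A+h/6$.
\end{lemma}

\begin{pf}
Fix $z_0\in A$ and a real $z$ with $|z-z_0|<h/2$. The map $\Theta$ sends the real torus at height $z$ to the graph of a function $\gamma$ with slope at most $C\eps^{1/4}$. The shear sends this graph to another graph, because $\theta_1+\sigma(\theta_2,\gamma(\theta))$ is increasing in $\theta_1$. By Assumption \ref{A2} there are real $\theta,\theta'$ with $M(\Phi(\theta,z))=\Phi(\theta',z)$. The point $M'(\theta,z)$ lies in $\mathbb T^2\times(z_0-h,z_0+h)$, where $\Phi$ is injective. Hence $M'(\theta,z)=(\theta',z)$, which gives $|d(z)|\le\eta$.

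The function $t\mapsto d(z_0+\frac h2\tanh t)$ is therefore bounded by $m$ on the strip $|\im t|<\pi/4$, and by $\eta$ on the real axis. By Hadamard's three-lines theorem it is bounded by $\sqrt{m\eta}$ for $|\im t|\le\pi/8$. The image of this smaller strip under $\tanh$ contains the disc of radius $1/3$, since $\operatorname{artanh}\frac13<\frac\pi8$.
\end{pf}

Apply the lemma to $M_0$, with $h=\lambda_0^{-11}$, $m=C$ and $\eta=C\eps$. We get $|d|\le C\eps^{1/2}$ on $A_0+\lambda_0^{-25}$. Fix $C_0\ge1$ such that $|g_0'|\le C_0-1$ in a complex neighborhood of $[a,b]$. Since $C\eps^{1/2}\le\eps^{1/3}=e^{-\lambda_0}$, the map $M_0$ has the form
\begin{equation}\label{nf}
\begin{gathered}
M'(\theta,z)=\bigl(\theta+\Omega(z)+\eps F(\theta,z),\ z+\eps^2G(\theta,z)\bigr),\qquad\Omega(z)=(z,\eps\beta(z)),\\
\beta,F,G\text{ real analytic},\quad|F|,|G|\le e^{-\lambda},\quad|\beta'|\le C_0\quad\text{on }\ \cD=T_s\times(A+\lambda^{-25}),
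\end{gathered}
\end{equation}
with $(\lambda,s,A,\beta)=(\lambda_0,s_0,A_0,g_0)$.

\subsection{Infinite sequence of coordinate transformations}

Let $M'$ be any map of the form (\ref{nf}), with $\lambda\ge\lambda_0$, $1/\lambda<s\le s_0$ and $A\subset A_0$ compact. Put $\mu=e^{-\lambda}$ and $h=\lambda^{-25}$. We write $U\prec V$ for $|U|\le C\lambda^CV$. For $k\in\mathbb Z^2$ let $|k|=|k_1|+|k_2|$, and put $\eps_k=1$ if $k_1\ne0$ and $\eps_k=\eps$ if $k_1=0$. The actions that we keep are
\[
A_+=\bigl\{z\in A:\ |e^{ik\cdot\Omega(z)}-1|\ge\eps_k\lambda^{-20}\ \text{ for }0<|k|\le\lambda^3\bigr\}.
\]

\begin{lemma}\label{step}
Let $\cD_+=T_{s-1/\lambda}\times(A_++h/8)$. There are real analytic functions $q,d$ on $A_++h$, with $|q|\le2\mu$ and $|d|\le\mu$, a map $\Psi:\cD_+\to\cD$, and a map
\[
M_+(\theta,z)=\bigl(\theta+\Omega(z)+\eps(0,q(z))+\eps F_+,\ \ z+\eps^2(d(z)+G_+)\bigr)
\]
on $\cD_+$, with the following properties. The functions $\Psi-\id$, $F_+$, $G_+$ are real analytic,
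\[
|\Psi-\id|+|D\Psi-\Id|\prec\mu,\qquad|F_+|+|G_+|\prec\mu^2,
\]
and $M'\circ\Psi=\Psi\circ M_+$ at all points that $M_+$ sends into $\cD_+$.
\end{lemma}

\begin{pf}
Let $\cD^j=T_{s-j/(3\lambda)}\times(A_++2^{-j}h)$ for $0\le j\le3$, so that $\cD^3=\cD_+$. The operator
\[
\Delta\varphi=\eps^{-1}\bigl(\varphi(\theta+\Omega(z),z)-\varphi(\theta,z)\bigr)
\]
multiplies the $k$-th Fourier term by $(e^{ik\cdot\Omega}-1)/\eps$. Let $0<|k|\le\lambda^3$. When $z$ moves by less than $h$ from a point of $A_+$, the number $k\cdot\Omega$ changes by at most $(|k_1|+C_0\eps|k_2|)h\le C_0\eps_k\lambda^{-22}$. So these multipliers have modulus at least $\lambda^{-20}/2$ on $A_++h$.

Let $\hat F,\hat G$ be the Fourier series of $F=(F_1,F_2)$ and $G$, truncated to $|k|\le\lambda^3$. Each Fourier term is bounded by $\mu$ on $\cD^0$ and by $\mu e^{-|k|/(3\lambda)}$ on $\cD^1$. Hence $F-\hat F\prec\mu^2$ and $G-\hat G\prec\mu^2$ on $\cD^1$. Put $d=\av G$ and $q=\av{F_2}-\eps\beta'\av{F_1}$. Define trigonometric polynomials $W$ and $U=(U_1,U_2)$ by
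\begin{align*}
\Delta W&=\hat G-d,&\av W&=-\av{F_1},\\
\Delta U&=\hat F+\Omega'W-(0,q),&\av U&=0.
\end{align*}
Both right sides have zero mean, so the solutions exist and are real analytic. They have at most $C\lambda^6$ terms, each $\prec\mu$. Thus $U,W\prec\mu$ on $\cD^0$, and by Cauchy's estimate $DU,DW\prec\mu$ on $\cD^1$.

The new coordinates are
\[
(\bar\theta,\bar z)=\bar H(\theta,z)=(\theta-U,\ z-\eps W).
\]
We compute on $\cD^2$, writing $\equiv$ for equality up to a term $\prec\mu^2$. Since $|\im\Omega|\le Ch$, the segment from $(\theta+\Omega(z),z)$ to $M'(\theta,z)$ lies in $\cD^1$. Its length is at most $C\eps\mu$. So $\eps^{-1}(\varphi\circ M'-\varphi)\equiv\Delta\varphi$ for $\varphi=U,W$. Cauchy's estimate also gives $d',q'\prec\mu$ and $\Omega''\prec1$ on $A_++h/2$. Therefore
\begin{align*}
\eps^{-2}(\bar z\circ M'-\bar z)&\equiv G-\Delta W\equiv d(z)\equiv d(\bar z),\\
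\eps^{-1}\bigl(\bar\theta\circ M'-\bar\theta-\Omega(z)\bigr)&\equiv F-\Delta U\equiv(0,q(z))-\Omega'(z)W
\equiv(0,q(\bar z))+\eps^{-1}\bigl(\Omega(\bar z)-\Omega(z)\bigr).
\end{align*}
By (F1), $\bar H$ is injective on $\cD^1$ and has a right inverse $\Psi:\cD^3\to\cD^2$ with the stated bounds. The two identities above say that $M_+=\bar H\circ M'\circ\Psi$ has the stated form. The conjugacy relation follows from the injectivity of $\bar H$.
\end{pf}

\begin{lemma}\label{measure}
Suppose that $\beta$ agrees on $A$ with a function $B\in C^2[a,b]$ such that $\|B-g_0\|_{C^2}\le\min(1,c_1/2)$. Then $A\setminus A_+$ has measure at most $C/\lambda$.
\end{lemma}

\begin{pf}
Each point of $A\setminus A_+$ satisfies $|\varphi(z)|<2\eps_k\lambda^{-20}$ for one of the functions
\[
\varphi(z)=k_1z+\eps k_2B(z)-2\pi l,\qquad0<|k|\le\lambda^3,\quad|l|\le C\lambda^3 .
\]
If $k_1\ne0$ and $C_0\eps|k_2|\le1/2$, then $|\varphi'|\ge1/2$ on $[a,b]$. Otherwise $\eps|k_2|\ge c\,\eps_k$, so $|\varphi''|\ge c\,\eps_k$ on $[a,b]$, and (F2) applies. In both cases the inequality holds on a set of measure at most $C\lambda^{-10}$. There are at most $C\lambda^9$ pairs $(k,l)$.
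\end{pf}

We now iterate. Put
\[
\lambda_n=(4/3)^n\lambda_0,\qquad\mu_n=e^{-\lambda_n},\qquad h_n=\lambda_n^{-25},\qquad s_{n+1}=s_n-1/\lambda_n .
\]
For every fixed $j$, as $\eps\to0$,
\begin{equation}\label{sums}
\sum_{n\ge0}\lambda_n^{-1}=4/\lambda_0\to0,\qquad\sum_{n\ge0}\lambda_n^{\,j}\mu_n=o(\eps^{1/4}).
\end{equation}
In particular $s_n>s_0/2$ for all $n$.

\emph{Induction.} Suppose that $n$ steps have been made, giving a map $M_n$ of the form (\ref{nf}) with data $(\lambda_n,s_n,A_n,\beta_n)$. Suppose that $M_n$ represents $M$ in the chart $\Phi_n=\Phi_0\circ\Psi_1\circ\dots\circ\Psi_n$. Lemma \ref{step} gives $A_{n+1}=A_+$, $\Psi_{n+1}=\Psi$, $M_{n+1}=M_+$, $q_n=q$ and $\beta_{n+1}=\beta_n+q_n$.

By the chain rule and (\ref{sums}), $\Phi_{n+1}=\Phi_n\circ\Psi_{n+1}$ is again a chart, and $M_{n+1}$ represents $M$ in it. So Lemma \ref{drift} applies with $m=\mu_n$ and $\eta\prec\mu_n^2$. It gives $d\prec\mu_n^{3/2}$ on $A_{n+1}+h_n/48$, which contains $A_{n+1}+h_{n+1}$. On this set the new errors $F_+$ and $d+G_+$ are at most
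\[
C\lambda_n^C\mu_n^{3/2}\le\mu_n^{4/3}=\mu_{n+1},
\]
and Cauchy's estimate and (\ref{sums}) give $|\beta_{n+1}'-g_0'|\le\sum_{j\le n}4\mu_j/h_j\le1$. Thus $M_{n+1}$ has the form (\ref{nf}) with data $(\lambda_{n+1},s_{n+1},A_{n+1},\beta_{n+1})$, and the induction continues.

\emph{The frequencies.} By mollifying an indicator function, choose $\chi_n\in C^\infty(\mathbb R)$ equal to $1$ on $A_{n+1}$, supported in $A_{n+1}+h_n/2$, and with $|\chi_n^{(m)}|\le C_mh_n^{-m}$. Cauchy's estimate gives $\|\chi_nq_n\|_{C^m}\le C_mh_n^{-m}\mu_n$. By (\ref{sums}), the function
\[
g^*(\cdot,\eps)=\eps\sum_{n\ge0}\chi_nq_n
\]
is $C^\infty$, with $\|g^*\|_{C^m}\le C_m\eps^{5/4}$. On $S=\bigcap_nA_n$ it equals $\eps\sum_nq_n$. This proves (ii).

For the same reason, $B_n=g_0+\sum_{j<n}\chi_jq_j$, which equals $\beta_n$ on $A_n$, satisfies the hypothesis of Lemma \ref{measure}. Hence $[a,b]\setminus S$ has measure less than $\kappa/2+C/\lambda_0<\kappa$. The set $S$ is compact. It contains no rational multiple of $2\pi$, because of the conditions with $k_2=0$, so it is nowhere dense. Its perfect kernel $S_\eps$ differs from it by a countable set, and is the required Cantor set.

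\emph{The tori.} Fix $\omega\in S_\eps$. All charts satisfy $|D\Phi_n|\le C$. Hence $|\Phi_{n+1}-\Phi_n|\le C\lambda_n^C\mu_n$ on $T_0\times\{\omega\}$, where $T_0=\{|\im\theta_1|<r/2,\ |\im\theta_2|<\rho\}$. So $\Phi_n(\cdot,\omega)$ converges uniformly on $T_0$ to a map
\[
K(\xi,\zeta)=(\xi+u,\ \zeta+v,\ w)
\]
with $u,v,w$ real analytic. This proves (i). The bound in the definition of a chart passes to the limit, so $K$ embeds the real torus as a graph, as in the proof of Lemma \ref{drift}. For real $\theta$,
\[
M(\Phi_n(\theta,\omega))=\Phi_n(M_n(\theta,\omega)),\qquad
M_n(\theta,\omega)\to(\theta+\alpha,\omega),\qquad\alpha=(\omega,\ \eps g_0(\omega)+g^*(\omega,\eps)).
\]
The action of $M_n(\theta,\omega)$ is within $\mu_n<h_n$ of $\omega$, and $|D\Phi_n|\le C$. We may therefore pass to the limit, and we get $M(K(\theta))=K(\theta+\alpha)$. This is (\ref{rotation}), and Theorem \ref{main} is proved. \hfill\rule{0.5em}{0.5em}

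\section{Application to maps with constant action}\label{appl}

We now justify the wording of (i) and (ii). Consider the maps
\begin{equation}\label{skew}
x_1=x+z+\eps X(x,y),\qquad y_1=y+\eps z^2,\qquad z_1=z,\qquad z\in[\tfrac12,1],\quad0<\eps<1 .
\end{equation}
Assumptions \ref{A1} and \ref{A3} are clear. On a graph $z=\gamma(x,y)$, the function $\gamma(x_1,y_1)-\gamma(x,y)$ is nonpositive at a maximum of $\gamma$ and nonnegative at a minimum. So it vanishes somewhere, and Assumption \ref{A2} holds.

Let (\ref{torus}) be an invariant torus on which the lifted map acts by $\theta\mapsto\theta+(\omega,\alpha_2)$, where $\theta=(\xi,\zeta)$. Then $w$ is constant along orbits. Since $v$ is bounded, $\alpha_2=\eps w^2$ at every point. Thus $w$ is a constant $z$. With $\alpha=(\omega,\alpha_2)$, $x(\theta)=\xi+u$ and $y(\theta)=\zeta+v$, we have
\begin{equation}\label{inv}
\alpha_2=\eps z^2,\qquad y(\theta+\alpha)=y(\theta)+\alpha_2,\qquad
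u(\theta+\alpha)-u(\theta)=z-\omega+\eps X(x(\theta),y(\theta)).
\end{equation}
For $X=\cos y$ and nonresonant $\alpha$, the solution is $u=\eps\sin(\zeta-\alpha_2/2)/(2\sin(\alpha_2/2))$, up to a translation of $\theta$. It tends to $\omega^{-2}\sin\zeta$ as $\eps\to0$. So the shear in Lemma \ref{coords} cannot be dispensed with. It also limits the width of the strip.

\begin{proposition}\label{ex1}
Let $X=\Lambda\cos y+1/(2-\cos x)$, which is analytic and bounded for $|\im x|,|\im y|\le1$. Given $r\in(0,1]$, if $\Lambda$ is large enough, then for no $\eps\in(0,1)$ does (\ref{skew}) have such a torus with $u,v$ analytic in $|\im\xi|,|\im\zeta|<r/2$.
\end{proposition}

\begin{pf}
Suppose that it does. By (\ref{inv}), $1/(2-\cos x(\theta))$ extends holomorphically to this strip. So $x(\theta)$ omits there all the solutions of $\cos x=2$, and it is real for real $\theta$. Apply Montel's theorem on discs of radius $r/2$ about real points, in each variable, after subtracting a multiple of $2\pi$ from $x$. It bounds $|Dx|$ on the real torus by a constant depending only on $r$. Hence the oscillation of $u$ on the real torus is at most a constant $C(r)$, independent of $\Lambda$ and $\eps$.

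The second identity in (\ref{inv}) gives $\av{e^{-iy}}=\av{e^{-2iy}}=0$, where the means are over real $\theta$. Multiply the third identity by $e^{-iy(\theta)}$ and take the mean:
\[
(e^{i\alpha_2}-1)\av{ue^{-iy}}=\frac{\eps\Lambda}2+\eps\Bigl\langle\frac{e^{-iy}}{2-\cos x}\Bigr\rangle .
\]
The left side has modulus at most $\eps C(r)$, and the right side at least $\eps(\Lambda/2-1)$. This is impossible for large $\Lambda$.
\end{pf}

The second example is a quasi-analyticity argument in the spirit of \cite{MS}. Let $\rot(z)\in\mathbb R$ be the rotation number of the lift $x\mapsto x+z+\eps\sin x$. We use two published facts.
\begin{itemize}
\item The function $\rot$ is continuous and nondecreasing, and it takes each value in $2\pi\mathbb Q$ on an interval of positive length \cite[Ch.~III]{herman}.
\item There is a function $\tau$, with values in $\mathbb C/2\pi\mathbb Z$, that is holomorphic in the upper half-plane and continuous up to the real axis, and that equals $\rot(z)$ at every real $z$ with $\rot(z)\notin2\pi\mathbb Q$ \cite[Main Theorem]{BG}.
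\end{itemize}

\begin{proposition}\label{ex2}
Let $X=\sin x$ and fix $\eps\in(0,1)$. Suppose that (\ref{skew}) has tori (\ref{torus})--(\ref{rotation}) for all $\omega$ in a set $S$ of positive measure. Then $g^*(\cdot,\eps)$ is not the restriction to $S$ of a function analytic in a neighborhood of $S$.
\end{proposition}

\begin{pf}
Otherwise $\varphi(\omega)=(\omega^2+g^*(\omega,\eps)/\eps)^{1/2}$ is analytic near $S$. By (\ref{inv}), the torus with frequency $\omega$ lies at height $z=\varphi(\omega)$, and $\rot(z)=\omega$. So $\varphi$ is injective on $S$, the set $E=\varphi(S\setminus2\pi\mathbb Q)$ has positive measure, and $\varphi(\rot z)=z$ on $E$.

Let $z_0\in E$ be a density point, and lift $\tau$ near $z_0$ so that $\tau(z_0)=\rot(z_0)$. On a small upper half-disc centered at $z_0$, the function $\varphi(\tau(z))-z$ is holomorphic and continuous up to the boundary. It vanishes on a subset of the diameter of positive measure. By the boundary uniqueness theorem of F.~and M.~Riesz it vanishes identically. Hence $\varphi(\rot z)=z$ for all real $z$ near $z_0$ with $\rot z\notin2\pi\mathbb Q$.

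Since $\rot$ is injective on $E$, it is not constant near $z_0$. So arbitrarily close to $z_0$ there is a maximal interval $[z_-,z_+]$, with $z_-<z_+$, on which $\rot$ is a constant in $2\pi\mathbb Q$. Both endpoints are limits of points with $\rot z\notin2\pi\mathbb Q$. By continuity, $z_-=\varphi(\rot z_-)=\varphi(\rot z_+)=z_+$, a contradiction.
\end{pf}

\section{Conclusions}\label{conc}

The degeneracy of the slow angle is handled by the approximate solution of one linear equation (Lemma \ref{linear}). After this, one iterative lemma that is uniform in $\eps$ produces the tori. Assumption \ref{A1} was used only up to terms of order $\eps$. So the same proof applies when $X,Y,Z$ depend on $\eps$, are uniformly bounded on $D$, and have $[Y]$ and $[Z]$ of order $\eps$. This is the form in which Poincar\'e maps of perturbed flows arise, as for the swirling Hill's vortex in \cite{VM}.

\end{document}
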